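# A short proof of the compactness theorem for enriched logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamsma and Tendas proved a compactness theorem, with parameters, for enriched regular and positive logic. We give a short, self-contained proof of the full statement. The regular case needs no ultraproduct, because the terminal structure is always a model. In the positive case, the only property of terms that we use is naturality, and the seven kinds of formula reduce to two operations: finite limits and images.

## 1. The theorem

Let $(\mathcal V,\otimes,I)$ be a complete and cocomplete symmetric monoidal closed category, with internal hom $B^X$. Fix an orthogonal factorisation system $(\mathcal E,\mathcal M)$ on $\mathcal V$ such that $\mathcal M$ consists of monomorphisms and is preserved by every functor $(-)^X$. An *arity* is a finitely presentable object, that is, an object $X$ such that $\mathrm{Hom}(X,-)$ preserves directed colimits.

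A filter $\mathcal U$ on a set $S$, ordered by reverse inclusion, defines the reduced product functor
$$
Q\colon\mathcal V^S\to\mathcal V,\qquad Q(B_\bullet)=\operatorname*{colim}_{J\in\mathcal U}\ \prod_{s\in J}B_s ,
$$
where $B_\bullet$ denotes a family $(B_s)_{s\in S}$. Following [KT], the base $\mathcal V$ is *reduced product stable* if:

- **(H1)** finite limits commute with directed colimits;
- **(H2)** $(-)^X$ preserves directed colimits for every arity $X$;
- **(H3)** $\mathcal M$ is closed under directed colimits in the arrow category;
- **(H4)** $\mathcal E$ is closed under small products in the arrow category.

It has the *ultraproduct covering property* if:

- **(C)** for every ultrafilter, the canonical arrows $0\to Q(0)$ and $Q(B_\bullet)+Q(C_\bullet)\to Q(B_\bullet+C_\bullet)$ lie in $\mathcal E$.

The logical notions in the following statement are defined in Section 2.

**Theorem** (Kamsma–Tendas [KT, Theorem 1.3]). *Assume (H1)–(H4). Let $\mathbb T$ be a set of sequents and $\Sigma$ a set of sequents with parameters. Assume that $I$ is finitely presentable, or that every member of $\Sigma$ has the form $\top\vdash\psi(\bar p)$. Suppose that either*

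1. *all the sequents are regular, or*
2. *all the sequents are positive and (C) holds.*

*If every finite subset of $\mathbb T\cup\Sigma$ has a model, then $\mathbb T\cup\Sigma$ has a model.*

### Previous work

The ultraproduct proof of compactness for sets goes back to Łoś [Ło] and Frayne, Morel and Scott [FMS]. The reading of Łoś's theorem as an exactness property of $Q$ is due to Makkai [Ma]. See also Lurie [Lu, §§1.4 and 2.1] and, for models in certain pretoposes, Kanalas [Ka]. These results do not cover the theorem above, where arities are objects of $\mathcal V$ and images and unions need not be stable under pullback.

Enriched logic is due to Rosický and Tendas [RT1, RT2, RT3]. Over a locally presentable base, they construct products and directed colimits of structures and treat formulas as functors of the structure. I borrow their viewpoint and Makkai's, but use none of their theorems.

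To my knowledge, the only previous proof of the theorem is the one in [KT]. It derives both cases from a chain of results: Proposition 3.6 (terms and relations), Theorem 1.1 (formulas), Lemma 4.5 and Theorem 1.2 (sequents), and Theorem 5.7 (parameters).

### What is new

The proof below removes three parts of that argument.

- **The regular case becomes an observation.** Every set of regular sequents has a model. Finite satisfiability, (H1)–(H4) and the condition on $I$ play no part in this.
- **The compatibility checks for terms disappear.** In [KT, Proposition 3.6], the isomorphisms $Q(B_\bullet^X)\cong Q(B_\bullet)^X$ are followed through each rule for forming terms. This requires their compatibility with tensor products and sums of arities. We need no such compatibility, because we use only that terms commute with homomorphisms.
- **The induction on formulas has a single step.** In [KT] there are four factorisation arguments, for $=$, $\exists$, $\bot$ and $\vee$, and two pullback arguments, for relations and $\wedge$. Here one lemma about $Q$, which mentions no syntax, replaces all six.

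The model in the positive case is still the usual ultraproduct. Section 5 shows that the proof also gives the Łoś theorems in the chain above, and that compactness can fail without (C).

We use the ultrafilter lemma and the following elementary properties of factorisation systems (see [FK]). Factorisations are unique up to isomorphism. Both classes contain the isomorphisms and are closed under composition, and $\mathcal M$ is stable under pullback. In the arrow category, $\mathcal M$ is closed under limits and $\mathcal E$ under colimits, by uniqueness of diagonal fillers.

## 2. Definitions

This section only recalls the definitions used in [KT].

**Structures.** Fix a set of function symbols $f\colon(X,Y)$ and a set of relation symbols $R\colon X$, where $X$ and $Y$ are arities. Fix also a set of parameters $p$, each with a domain $X_p\in\mathcal V$. A *structure* is an object $B$ together with arrows
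$$
f_B\colon B^X\to B^Y,\qquad R_B\rightarrowtail B^X\ \text{ in }\mathcal M,\qquad p_B\colon X_p\to B .
$$
A *homomorphism* is an arrow $h\colon B\to C$ such that $h^Yf_B=f_Ch^X$, the arrow $h^X$ restricts to $R_B\to R_C$, and $hp_B=p_C$, for all $f$, $R$ and $p$.

**Terms.** A term $t$ of arity $(X,Y)$ is interpreted as an arrow $t_B\colon B^X\to B^Y$. There are four rules.

- An arrow $u\colon Y\to X$ between arities is a term, interpreted as $B^u$.
- A function symbol $f$ is a term, interpreted as $f_B$.
- For a term $t$ and an arity $Z$, the term $t^Z$ is interpreted as
$$B^{Z\otimes X}\cong(B^X)^Z\xrightarrow{(t_B)^Z}(B^Y)^Z\cong B^{Z\otimes Y}.$$
- A composite $t(t_1,\dots,t_n)$ is interpreted as
$$B^{\sum X_j}\cong\prod_j B^{X_j}\xrightarrow{\prod (t_j)_B}\prod_j B^{Y_j}\cong B^{\sum Y_j}\xrightarrow{t_B}B^W .$$

Arities are closed under finite sums. Under (H2) they are closed under $\otimes$, since $\mathrm{Hom}(Z\otimes X,-)\cong\mathrm{Hom}(Z,(-)^X)$.

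**Formulas.** Given arrows $g_k\colon B_k\to C$ for $1\le k\le n$, their *image* $\operatorname{im}(g_1,\dots,g_n)$ is the $\mathcal M$-part of the factorisation of $\sum_kB_k\to C$. We need only $n\in\{0,1,2\}$. The *positive* formulas $\varphi$ of arity $X$, and their values $\varphi(B)\rightarrowtail B^X$, are defined recursively as follows.

| Formula | Value in $B$ |
|---|---|
| $\top$ | the identity of $B^X$ |
| $R^Y(t)$, for $R\colon Z$ and an arity $Y$ | the pullback of $(R_B)^Y\rightarrowtail (B^Z)^Y\cong B^{Z\otimes Y}$ along $t_B\colon B^X\to B^{Z\otimes Y}$ |
| $\varphi\wedge\psi$ | the pullback of $\varphi(B)$ and $\psi(B)$ over $B^X$ |
| $t=t'$ | the image of the equaliser of $t_B$ and $t'_B$ |
| $\exists y\,\varphi$ | the image of $\varphi(B)\rightarrowtail B^{X+Y}\to B^X$ |
| $\bot$ | the image of the empty family |
| $\varphi\vee\psi$ | the image of the pair $\varphi(B)\rightarrowtail B^X$, $\psi(B)\rightarrowtail B^X$ |

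A formula is *regular* if it uses neither $\bot$ nor $\vee$.

**Sequents.** Let $\varphi$ and $\psi$ have arity $X$. A structure $B$ satisfies $\varphi\vdash\psi$ if $\varphi(B)\le\psi(B)$ as subobjects of $B^X$.

A finite tuple $\bar p$ of parameters whose domains have sum $X$ gives an arrow $X\to B$, with transpose $\bar p_B\colon I\to B^X$. Every homomorphism $h\colon B\to C$ satisfies $h^X\bar p_B=\bar p_C$. Write $B\models\varphi(\bar p)$ if $\bar p_B$ factors through $\varphi(B)$. Then $B$ satisfies $\varphi(\bar p)\vdash\psi(\bar p)$ if $B\models\varphi(\bar p)$ implies $B\models\psi(\bar p)$.

A *model* of a set of sequents is a structure that satisfies all of them.

## 3. Proof of the regular case

Every power of the terminal object $1$ is terminal. Make $1$ a structure by putting $R_1=1^X$ for each $R\colon X$. Function symbols and parameters have only one possible interpretation.

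A limit of terminal objects is terminal, and the image of an isomorphism is its whole codomain. By induction, $\psi(1)=1^X$ for every regular formula $\psi$ of arity $X$. Hence $1$ satisfies every regular sequent, with or without parameters. ∎

## 4. Proof of the positive case

Assume (H1)–(H4) and (C). For now, let $\mathcal U$ be any ultrafilter on any set $S$. Limits and images in $\mathcal V^S$ are taken componentwise.

**Lemma 1.** *$Q$ preserves finite limits, and images of families of at most two arrows.*

*Proof.* Products commute with finite limits, and so do directed colimits by (H1). This gives the first claim.

By (H3) and (H4), both $\mathcal M$ and $\mathcal E$ are closed under products and directed colimits, so $Q$ preserves both classes. Given $g_k\colon B_k\to C$ in $\mathcal V^S$, factor the induced arrow componentwise as $\sum_kB_k\xrightarrow{e}D\xrightarrow{m}C$. The arrow induced by the $Qg_k$ is the composite
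$$
\sum_k QB_k\longrightarrow Q\Big(\sum_kB_k\Big)\xrightarrow{\ Qe\ }QD\xrightarrow{\ Qm\ }QC .
$$
The first arrow lies in $\mathcal E$: it is the identity if $n=1$, and (C) applies if $n=0$ or $n=2$. Since $Qe\in\mathcal E$ and $Qm\in\mathcal M$, the image of the $Qg_k$ is $Qm$. ∎

Now let $(A_s)_{s\in S}$ be structures. For $J\in\mathcal U$, make $A_J=\prod_{s\in J}A_s$ a structure componentwise:
$$
f_{A_J}=\prod_{s\in J} f_{A_s},\qquad R_{A_J}=\prod_{s\in J} R_{A_s},\qquad p_{A_J}=(p_{A_s})_{s\in J}.
$$
This makes sense because powers preserve products. The projections $A_J\to A_s$, and $A_J\to A_K$ for $K\subseteq J$, are homomorphisms.

By (H2) and (H3), taking colimits over $J$ of these data makes $A=\operatorname{colim}_JA_J$ a structure. The coprojections $A_J\to A$ are homomorphisms.

**Lemma 2.** *For every positive formula $\varphi$ of arity $X$, we have $\varphi(A)=Q(\varphi(A_\bullet))$ as subobjects of $A^X=Q(A_\bullet^X)$.*

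*Proof.* Call a functor from structures to $\mathcal V$ *basic* if it is $B\mapsto B^Y$ or $B\mapsto(R_B)^Y$ for an arity $Y$. The functor $(-)^Y$ preserves products and directed colimits. So, for each basic $F$, the projections and coprojections give identifications
$$
F(A_J)=\prod_{s\in J}F(A_s),\qquad F(A)=\operatorname*{colim}_JF(A_J)=Q(F(A_\bullet)).
$$
Let $\alpha\colon F\to G$ be any natural transformation between basic functors. Naturality at the projections gives $\alpha_{A_J}=\prod_{s\in J}\alpha_{A_s}$. Naturality at the coprojections gives $\alpha_A=\operatorname{colim}_J\alpha_{A_J}$. Thus
$$
\alpha_A=Q(\alpha_{A_\bullet}).\tag{$*$}
$$

Every $t_B$ is natural in the structure $B$. Indeed, $B^u$, $f_B$ and the canonical isomorphisms in the definition of terms are natural, and powers, products and composites preserve naturality. The arrows $(R_B)^Y\rightarrowtail B^{Z\otimes Y}$ and $B^{X+Y}\to B^X$, and the identity of $B^X$, are natural too. So $(*)$ applies to all these arrows.

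Now argue by induction on $\varphi$. The table constructs $\varphi(B)\rightarrowtail B^X$ by finite limits and images, in the same way for every $B$. The inputs are the natural arrows just listed and the inclusions given by the immediate subformulas of $\varphi$. By $(*)$ and the induction hypothesis, $Q$ sends the inputs at $A_\bullet$ to the inputs at $A$. By Lemma 1, it therefore sends the output at $A_\bullet$ to the output at $A$. ∎

**End of the proof.** Let $S$ be the set of finite subsets of $\mathbb T\cup\Sigma$, and choose a model $A_s$ of each $s\in S$. The sets $J_\sigma=\{s\in S:\sigma\in s\}$ have the finite intersection property, since $\{\sigma_1,\dots,\sigma_n\}\in J_{\sigma_1}\cap\dots\cap J_{\sigma_n}$. Take an ultrafilter $\mathcal U$ containing them all, and form $A$ as above. We check that $A$ satisfies each $\sigma\in\mathbb T\cup\Sigma$.

*Suppose $\sigma$ is $\varphi\vdash\psi$.* Then $\varphi(A_s)\le\psi(A_s)$ for all $s\in J_\sigma$. The members of $\mathcal U$ contained in $J_\sigma$ are cofinal, so $Q$ can be computed from these indices alone. Applying $Q$ and Lemma 2 gives $\varphi(A)\le\psi(A)$.

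*Suppose $\sigma$ is $\varphi(\bar p)\vdash\psi(\bar p)$, and $A\models\varphi(\bar p)$.* We first find $K\in\mathcal U$ such that $A_s\models\varphi(\bar p)$ for all $s\in K$. If $\varphi$ is $\top$, take $K=S$.

Otherwise $I$ is finitely presentable. For $J\in\mathcal U$, let $I_J\to I$ be the pullback of $\prod_{s\in J}\varphi(A_s)\rightarrowtail A_J^X$ along $\bar p_{A_J}$. By (H1) and Lemma 2, the arrow $\operatorname{colim}_JI_J\to I$ is the pullback of $\varphi(A)\rightarrowtail A^X$ along $\bar p_A$. It has a section because $A\models\varphi(\bar p)$. By finite presentability, this section factors through some $I_K$. Then $\bar p_{A_K}$ factors through $\prod_{s\in K}\varphi(A_s)$, so $K$ is as required.

It follows that $A_s\models\psi(\bar p)$ for every $s$ in the set $K\cap J_\sigma\in\mathcal U$. Hence $\bar p_A$ factors as
$$
I\longrightarrow\prod_{s\in K\cap J_\sigma}\psi(A_s)\longrightarrow Q(\psi(A_\bullet))=\psi(A)\rightarrowtail A^X ,
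$$
so $A\models\psi(\bar p)$. Thus $A$ is a model of $\mathbb T\cup\Sigma$. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**The Łoś theorems.** Lemmas 1 and 2 use that $\mathcal U$ is an ultrafilter only through (C), which is needed only for $\bot$ and $\vee$. So Lemma 2 also holds for regular formulas and arbitrary filters, without (C). This gives both parts of [KT, Theorem 1.1]. The verification of $\sigma$ at the end of Section 4 uses only that $\sigma$ holds on some member of $\mathcal U$. It therefore also proves [KT, Theorems 1.2 and 5.7].

**Hypothesis (C) cannot be dropped.** Following an idea of Kanalas, [KT, Example 9.9] shows that Łoś's theorem can fail without (C). The following example shows that compactness itself can fail.

Let $\Omega=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Let $\mathcal V$ be its lattice of open sets, with $\otimes=\cap$ and $I=\Omega$. Let $\mathcal E$ consist of the identities and $\mathcal M$ of all arrows. The arities are the clopen sets, so $I$ is finitely presentable. For clopen $Y$ we have $B^Y=(\Omega\setminus Y)\cup B$, which gives (H2). Finite intersections commute with directed unions, which gives (H1). Conditions (H3) and (H4) are trivial.

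Take relation symbols $P$ and $R$ of arity $\varnothing$. They are interpreted as open subsets of $B^\varnothing=\Omega$. Omit the identity term from the notation and consider the theory
$$
\top\vdash P^\Omega\vee R^\Omega,\qquad P^\Omega\wedge R^\Omega\vdash\bot,\qquad \top\vdash P^{\{2n\}},\qquad\top\vdash R^{\{2n+1\}}\qquad(n\in\mathbb N).
$$
It says that $P$ and $R$ partition $\Omega$ into open sets containing the even and the odd numbers respectively. Every finite subset has a model: take $P$ to be a large enough finite set of even numbers and $R$ its complement. The whole theory has no model, because an open set containing $\infty$ is cofinite.
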